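\documentclass[11pt, a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Lp}{\mathbb{L}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\KMT}{\mathrm{KMT}(p)}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{remark}[Theorem]{Remark}

\begin{document}

\title{A short proof of the strong approximation of Cuny--Dedecker--Merlev\`ede}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cuny, Dedecker and Merlev\`ede obtained the strong approximation with rate $o(n^{1/p})$ for functions of iid sequences and for random iterates, when a coupling coefficient in $\Lp^p$ is $O(n^{-\gamma})$ with $\gamma$ above an explicit exponent $\kappa(p)$. We give a short proof of this theorem from the inequalities of Sakhanenko and Rosenthal for independent variables. It requires no estimate of covariance series and no separate treatment of the degenerate case. It also lowers the exponent from $\kappa(p)$ to $p/4$.
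\end{abstract}

\section{Introduction}

Consider a stationary sequence of the form
\begin{equation}\label{onesided}
X_n=f(\ldots,\varepsilon_{n-1},\varepsilon_n)
\qquad\text{or}\qquad
X_n=f(\varepsilon_n,\varepsilon_{n+1},\ldots)\,,
\end{equation}
where the variables $(\varepsilon_i)_{i\in\Z}$ are independent and identically distributed (iid), and $X_0\in\Lp^p$ for some $p>2$. Put $S_n=X_1+\cdots+X_n$. We say that a stationary sequence \emph{satisfies} $\KMT$ if $n^{-1}\Var(S_n)$ has a finite limit $\sigma^2\ge0$, and if some probability space carries a copy of the sequence and iid standard Gaussian variables $(N_i)_{i\ge1}$ such that
\[
S_n-n\E(X_1)-\sigma\sum_{i=1}^nN_i=o(n^{1/p})\quad\text{a.s.}
\]
For iid sequences this is the theorem of Koml\'os, Major and Tusn\'ady \cite{KMT,Major}. Berkes, Liu and Wu \cite{BLW} extended it to dependent sequences, under a decay condition on Wu's coefficient $\delta_p(n)$, which measures the effect of resampling one innovation at lag $n$.

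Cuny, Dedecker and Merlev\`ede \cite{CDM} work with another coefficient. Let $X_0^{(n)}$ be obtained from $X_0$ by replacing all the $\varepsilon_i$, $|i|\ge n$, with independent copies, and let
\[
\tilde\delta_p(n)=\|X_0-X_0^{(n)}\|_p\,.
\]
Their main theorem states that $\KMT$ holds if $\tilde\delta_p(n)=O(n^{-\gamma})$ for some
\begin{equation}\label{kappa}
\gamma>\kappa(p)=\frac{(p-2)\sqrt{p^2+12p+4}+p^2+4p-4}{8p}\,.
\end{equation}
Their proof has four parts: a general criterion extracted from \cite{BLW}, a Rosenthal inequality for dependent variables, a comparison of the covariance series of the original and truncated sequences, and a separate argument for $\sigma=0$. The last two parts also draw on \cite{CDMiter}.

Recently, Li and Wu \cite{LW} proved $\KMT$, even for random vectors, under the condition $\sum_n |n|^{1/2-1/p}\delta_p(n)<\infty$, in which the exponent is sharp. They start from the coupling of G\"otze and Zaitsev and merge blocks recursively by Gaussian transport. Through the bound $\delta_p\le2\tilde\delta_p$, their result covers $\gamma>3/2-1/p$. This contains the range \eqref{kappa} when $p\ge(7+\sqrt{13})/3\approx3.54$, but not for smaller $p$.

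In this paper we give a short proof for all $p>2$. On each dyadic time interval we write $f=g+(f-g)$, where $g$ is bounded and depends on finitely many innovations. The sums of $g$ are coupled with Gaussian sums in $\Lp^r$ for a large $r$, and the sums of $f-g$ are bounded in $\Lp^2$. Three points make the argument short.

First, we expand $f$ into layers depending on about $2^k$ innovations, and truncate each layer at its own level. The sums of one layer split into $2^k$ sums of iid variables, so the classical Rosenthal inequality suffices, and $r$ can be as large as we wish. In \cite{CDM} it is $f$ itself that is truncated, and the resulting constraint $r<1+\gamma p$ is what produces $\kappa(p)$.

Second, the asymptotic standard deviation is a seminorm. The $\Lp^2$ bound that discards $f-g$ therefore also corrects the variance of the Gaussian variables, whether or not $\sigma=0$.

Third, the coupling for $g$ is an inequality between two laws on $\R^n$. It follows from the triangle inequality for a Wasserstein distance, with no time change of a Brownian motion.

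Several ideas are borrowed. Conditioning on separated groups of innovations, regrouping the conditional means and variances, and approximating a second time is the method of \cite{BLW}; Proposition \ref{coupling} is a compact form of it. Approximation by conditional expectations on finite windows is classical \cite[Section 21]{Bill}. Layers with summably weighted truncation levels appear in \cite{LW}, where sums over dyadic cells are clipped. Seminorms close to ours are used for martingale approximation in \cite{ZW,GP}. However, our proofs use no result from these works or from \cite{CDM,CDMiter}.

Below, $a\ll b$ stands for $a\le Cb$, with a constant $C$ that is independent of the running indices.

\section{Main results}

We treat both forms in \eqref{onesided} at once by allowing two-sided functions. The $\varepsilon_i$ take values in a measurable space $G$, and we realize them as the coordinates of $\Omega=G^{\Z}$. Let $T$ be the shift, so that $\varepsilon_i\circ T=\varepsilon_{i+1}$. For $f\in\Lp^s(\Omega)$ and $n\ge1$, set
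\[
\theta_s(n)=\big\|f-\E(f\mid\varepsilon_i,\ |i|<n)\big\|_s\,.
\]

\begin{Theorem}\label{main}
Let $p>2$ and $f\in\Lp^p(\Omega)$. Suppose that
\begin{equation}\label{hyp}
\sum_{k\ge0}2^{k(1-1/p)}\theta_p(2^k)<\infty
\qquad\text{and}\qquad
\theta_2(n)\ll n^{-\gamma}\ \text{ for some }\gamma>p/4\,.
\end{equation}
Then the sequence $X_n=f\circ T^n$ satisfies $\KMT$.
\end{Theorem}

\begin{Corollary}\label{shifts}
Let $p>2$, and let $(X_n)$ have one of the forms \eqref{onesided}, with $X_0\in\Lp^p$. If $\tilde\delta_p(n)\ll n^{-\gamma}$ for some $\gamma>p/4$, then $(X_n)$ satisfies $\KMT$.
\end{Corollary}

\begin{remark}
Since $\sqrt{p^2+12p+4}>p+2$, we have $\kappa(p)>p/4+(p-2)/(2p)$. Hence Corollary \ref{shifts} contains Theorem 1 of \cite{CDM}. For $p=4$, it asks for $\gamma>1$, whereas $\kappa(4)\approx1.39$. We do not claim that $p/4$ is optimal. It corresponds to the limit, pointed out in \cite{LW}, of constructions with a single memory length, and the exponent $3/2-1/p$ deduced from \cite{LW} is smaller when $p>3+\sqrt5$.
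\end{remark}

We turn to random iterates. Given measurable maps $F$ and $h$, with $h$ real-valued, let
\begin{equation}\label{iter}
W_n=F(\varepsilon_n,W_{n-1})\,,\qquad X_n=h(\varepsilon_n,W_{n-1})\,,\qquad n\ge1\,,
\end{equation}
where $W_0$ is independent of $(\varepsilon_i)_{i\ge1}$ and its law is stationary for the chain. Define $X_n^*$ by the same equations, starting from a copy $W_0^*$ of $W_0$ that is independent of $(W_0,(\varepsilon_i)_{i\ge1})$. Put $\delta'_p(n)=\sup_{k\ge n}\|X_k-X_k^*\|_p$. The next statement contains Theorem 3 of \cite{CDM}.

\begin{Corollary}\label{iterates}
Let $p>2$, and let $(X_n)_{n\ge1}$ be given by \eqref{iter}, with $X_1\in\Lp^p$. If $\delta'_p(n)\ll n^{-\gamma}$ for some $\gamma>p/4$, then $(X_n)_{n\ge1}$ satisfies $\KMT$.
\end{Corollary}

\section{Applications}

By the two corollaries, $p/4$ may replace $\kappa(p)$ in the applications of \cite[Section 3]{CDM}. Here are two cases in which \eqref{hyp} can be checked directly.

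\subsection{Applications to functions of linear processes}

Let $\varepsilon_0$ be real, centered and in $\Lp^p$, let $|a_i|\ll(1+|i|)^{-a}$ with $a>1/2$, and let $h$ be H\"older continuous of order $\alpha\in(0,1]$ on $\R$. Take $f=h(\sum_{i\in\Z}a_i\varepsilon_{-i})$. Comparing $f$ with $h(\sum_{|i|<n}a_i\varepsilon_{-i})$ and using Rosenthal's inequality, we get
\[
\theta_p(n)\ll\Big\|\sum_{|i|\ge n}a_i\varepsilon_{-i}\Big\|_p^\alpha\ll n^{-\alpha(a-1/2)}\,.
\]
Thus $\KMT$ holds if $a>1/2+p/(4\alpha)$. For causal filters, \cite{CDM} requires $a>1/2+\kappa(p)/\alpha$.

\subsection{Applications to the doubling map}

Let $h\in\Lp^p(\R/\Z)$ and $\omega_s(t)=\sup_{|u|\le t}\|h(\cdot+u)-h\|_s$. Under Lebesgue measure, the binary digits $\varepsilon_0,\varepsilon_1,\ldots$ of $x$ are iid, and the map $x\mapsto2x$ shifts them. Conditioning on $n$ digits averages $h$ over dyadic intervals of length $2^{-n}$, so Jensen's inequality gives $\theta_s(n)\le2^{1/s}\omega_s(2^{-n})$. Thus $(h(2^nx))_{n\ge1}$ satisfies $\KMT$ if $\omega_2(2^{-n})\ll n^{-\gamma}$ and $\omega_p(2^{-n})\ll n^{-\gamma'}$, with $\gamma>p/4$ and $\gamma'>1-1/p$.

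\section{Proof of the results}

For a function $g$ on $\Omega$, write $S_n(g)=\sum_{i=1}^ng\circ T^i$ and $S_n^*(g)=\max_{1\le t\le n}|S_t(g)|$. For centered $g\in\Lp^2$, set
\[
[g]=\sup_{n\ge1}\frac{\|S_n^*(g)\|_2}{\sqrt n}
\qquad\text{and}\qquad
\sigma(g)=\lim_{n\to\infty}\frac{\|S_n(g)\|_2}{\sqrt n}\quad\text{(when the limit exists)}.
\]
By the triangle inequality, $[\sum_kg_k]\le\sum_k[g_k]$ for any series converging in $\Lp^2$, and
\begin{equation}\label{seminorm}
\left|\frac{\|S_n(g)\|_2}{\sqrt n}-\frac{\|S_n(g')\|_2}{\sqrt n}\right|\le[g-g']\qquad\text{for all }n\ge1\,.
\end{equation}
We say that $g$ \emph{has range} $m$ if it is a function of $(\varepsilon_t)_{|t|<m/2}$. If such a $g$ is centered and in $\Lp^2$, then $\sigma(g)$ exists, because only finitely many autocovariances are nonzero. Moreover, by Lemma \ref{rosenthal} of the Appendix,
\begin{equation}\label{L2}
[g]\le2\sqrt m\,\|g\|_2\,.
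\end{equation}

Given $r>2$ and random vectors $U,V$ in $\R^n$ with coordinates in $\Lp^r$, let
\[
\W(U,V)=\inf\Big\|\max_{1\le t\le n}\Big|\sum_{i=1}^t(U_i'-V_i')\Big|\,\Big\|_r\,,
\]
the infimum being over all couplings $(U',V')$ of the laws of $U$ and $V$. This is the Wasserstein distance of order $r$ for a norm on $\R^n$. In particular, it satisfies the triangle inequality and the infimum is attained \cite[Chapters 4 and 6]{Villani}. The only deep result that we use concerns independent variables.

\begin{Proposition}[Sakhanenko \cite{Sa85}; see also \cite{Shao}]\label{sakh}
Let $r>2$. Let $U_1,\ldots,U_n$ be independent real variables in $\Lp^r$, and let $V_1,\ldots,V_n$ be independent Gaussian variables with $\E V_i=\E U_i$ and $\Var V_i=\Var U_i$. Then
\[
\W(U,V)^r\le C_r\sum_{i=1}^n\E|U_i-\E U_i|^r\,,
\]
where $C_r$ depends only on $r$.
\end{Proposition}

Theorem \ref{main} will follow from two propositions. The first one extends Sakhanenko's inequality to functions of finite range.

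\begin{Proposition}\label{coupling}
Let $r>2$, let $g\in\Lp^r$ be centered with range $m$, and let $n$ be a positive multiple of $4m$. Let $N=(N_i)_{1\le i\le n}$ be a standard Gaussian vector. Then
\begin{equation}\label{eqcoupling}
\W\big((g\circ T^i)_{1\le i\le n},\,\sigma(g)N\big)\ll(n/m)^{1/r}\|S_m^*(g)\|_r
\quad\text{and}\quad
\sqrt m\,\sigma(g)\ll\|S_m^*(g)\|_r\,,
\end{equation}
with constants depending only on $r$.
\end{Proposition}

The second one provides the function $g_\ell$ that replaces $f$ between the times $2^\ell$ and $2^{\ell+1}$.

\begin{Proposition}\label{splitting}
Let $p>2$, and let $f\in\Lp^p$ be centered and satisfy \eqref{hyp}. There exist $r>p$, powers of two $m_\ell=o(2^\ell)$, and bounded centered functions $g_\ell$ of range $m_\ell$, such that
\[
\alpha_\ell:=2^{\ell/2}[f-g_\ell]
\qquad\text{and}\qquad
\rho_\ell:=(2^\ell/m_\ell)^{1/r}\|S^*_{m_\ell}(g_\ell)\|_r
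\]
satisfy
\begin{equation}\label{series}
\sum_{\ell\ge1}\big(2^{-\ell/p}\alpha_\ell\big)^2<\infty
\qquad\text{and}\qquad
\sum_{\ell\ge1}\big(2^{-\ell/p}\rho_\ell\big)^r<\infty\,.
\end{equation}
\end{Proposition}

\subsection{Proof of Proposition \ref{coupling}}

We may assume that $G$ is finite and that each of its points has positive probability. Indeed, for fixed $m$ and $n$, all the terms of \eqref{eqcoupling} are continuous in $g\in\Lp^r$ (for $\sigma(g)$, use \eqref{seminorm} and \eqref{L2}). Linear combinations of indicators of rectangles are dense, and each of them depends on the $\varepsilon_t$ only through a finite partition of $G$.

Put $L=4m$, $q=n/L$ and $M=\|S_L^*(g)\|_r$, so that $M\le4\|S_m^*(g)\|_r$. Define
\[
Y_i=g\circ T^i\,,\qquad Z_j=\sum_{i=(j-1)L+1}^{jL}Y_i\,,\qquad
\eta_j=(\varepsilon_{jL+t})_{|t|<m/2}\,,\qquad\eta=(\eta_0,\ldots,\eta_q)\,.
\]
The block sum $Z_j$ is a function, the same for each $j$, of $\eta_{j-1}$, of $\eta_j$, and of the innovations lying between these two groups. Hence $Z_1,\ldots,Z_q$ are independent given $\eta$.

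We claim that there are functions $a,b,u,v$ such that
\begin{equation}\label{additive}
\E(Z_j\mid\eta)=a(\eta_{j-1})+b(\eta_j)\,,\qquad
\Var(Z_j\mid\eta)=u(\eta_{j-1})+v(\eta_j)\,.
\end{equation}
It suffices to take $j=1$. For $1\le i\le L$, the variable $Y_i$ can involve $\eta_0$ only if $i<m$, and $\eta_1$ only if $i>3m$. Also, $\Cov(Y_i,Y_{i'}\mid\eta)=0$ when $|i-i'|\ge m$. So each of the terms $\E(Y_i\mid\eta)$ and $\Cov(Y_i,Y_{i'}\mid\eta)$ is a function of $\eta_0$ alone or of $\eta_1$ alone. Summing them gives \eqref{additive}.

Since $\E Z_1=0$, we may take $a(\eta_0)$ and $b(\eta_1)$ centered. They are then equal to $\E(Z_1\mid\eta_0)$ and $\E(Z_1\mid\eta_1)$. Since $\eta_0$ and $\eta_1$ are independent, $\min u+\min v\ge0$. After moving a constant from one function to the other, we may thus assume that $u,v\ge0$. Then $u(\eta_0)$ and $v(\eta_1)$ are at most $\E(Z_1^2\mid\eta)$. By Jensen's inequality, the four functions $a,b,\sqrt u,\sqrt v$ have $\Lp^r$ norm at most $M$.

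Let $(\Gamma_j,\Gamma_j')_{j\ge0}$ be a family of independent standard Gaussian variables, independent of $\eta$, and set
\[
A_j=a(\eta_j)+\sqrt{u(\eta_j)}\,\Gamma_j\,,\qquad
B_j=b(\eta_j)+\sqrt{v(\eta_j)}\,\Gamma_j'\,.
\]
The pairs $(A_j,B_j)$ are iid and centered, and $\|A_j\|_r+\|B_j\|_r\ll M$. In particular, $\tau:=\|A_0+B_0\|_2\ll M$. We now make three comparisons between vectors indexed by $1\le j\le q$.

Given $\eta$, the variables $A_{j-1}+B_j$ are independent and Gaussian, with the means and variances \eqref{additive}. Apply Proposition \ref{sakh} for each of the finitely many values of $\eta$, and mix the couplings according to the law of $\eta$. This gives
\[
\W\big((Z_j),(A_{j-1}+B_j)\big)\ll q^{1/r}\|Z_1-\E(Z_1\mid\eta)\|_r\ll q^{1/r}M\,.
\]
Next, the $t$-th partial sums of $(A_{j-1}+B_j)$ and $(A_j+B_j)$ differ by $A_0-A_t$. Bounding the maximum of the $r$-th powers by their sum, we get
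\[
\W\big((A_{j-1}+B_j),(A_j+B_j)\big)\le2q^{1/r}\|A_0\|_r\ll q^{1/r}M\,.
\]
Last, the variables $A_j+B_j$ are iid, so Proposition \ref{sakh} gives $\W((A_j+B_j),(\tau\Gamma_j))\ll q^{1/r}M$. Altogether,
\begin{equation}\label{blocks}
\W\big((Z_j),(\tau\Gamma_j)\big)\ll q^{1/r}M\,.
\end{equation}

It follows that $\big|\,\|S_{qL}(g)\|_2-\tau\sqrt q\,\big|\ll q^{1/r}M$. Here $\tau$ does not depend on $q$, and $r>2$. Dividing by $\sqrt q$ and letting $q\to\infty$, we find $\tau=\sqrt L\,\sigma(g)$. This proves the second bound in \eqref{eqcoupling}. It also shows that $(\tau\Gamma_j)$ has the law of the block sums of $\sigma(g)N$.

It remains to fill in the blocks. For $y\in\R^n$, let $\bar y\in\R^n$ have the $j$-th block sum of $y$ in position $jL$, for $1\le j\le q$, and zeros elsewhere. Then \eqref{blocks} says that $\W(\bar Y,\sigma(g)\bar N)\ll q^{1/r}M$. Each partial sum of $y-\bar y$ is a sum over an initial part of a single block. Bounding again a maximum of $r$-th powers by their sum, and using Doob's inequality for $N$, we obtain
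\[
\W(Y,\bar Y)\le q^{1/r}M
\qquad\text{and}\qquad
\W\big(\sigma(g)\bar N,\sigma(g)N\big)\ll q^{1/r}\tau\ll q^{1/r}M\,.
\]
The triangle inequality completes the proof. \hfill$\square$

\subsection{Proof of Proposition \ref{splitting}}

The condition $\gamma>p/4$ is equivalent to $(2/p)(\gamma-1/2)>1/2-1/p$. We can therefore choose first $\beta\in(0,2/p)$, and then $r>p$, such that
\begin{equation}\label{param}
\beta\Big(\gamma-\frac12\Big)>\frac12-\frac1p
\qquad\text{and}\qquad
\frac1r+\frac\beta2<\frac1p\,.
\end{equation}
Set $K_\ell=\lceil\beta\ell\rceil$, $m_\ell=2^{K_\ell}$ and $x_\ell=2^{\ell/p}$. Since $\beta<1$, we have $m_\ell=o(2^\ell)$.

Let $f_0=0$ and, for $k\ge1$, let $f_k=\E(f\mid\varepsilon_i,\ |i|<2^{k-1})$ and $d_k=f_k-f_{k-1}$. The layer $d_k$ is centered with range $2^k$, and $f=\sum_{k\ge1}d_k$ in $\Lp^p$. For $k\ge2$ we have $\|d_k\|_s\le\theta_s(2^{k-1})+\theta_s(2^{k-2})$. So, with $c_k=2^{k(1-1/p)}\|d_k\|_p$, assumption \eqref{hyp} gives
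\begin{equation}\label{layers}
\sum_{k\ge1}c_k<\infty
\qquad\text{and}\qquad
2^{k/2}\|d_k\|_2\ll2^{-k(\gamma-1/2)}\,.
\end{equation}
We omit the layers for which $c_k=0$. For the others, put $\xi_k=2^k|d_k|/c_k$, so that $\E\xi_k^p=2^k$. Define
\[
d_{k,\ell}=d_k\ind_{\{\xi_k\le x_\ell\}}-\E\big(d_k\ind_{\{\xi_k\le x_\ell\}}\big)
\qquad\text{and}\qquad
g_\ell=\sum_{k\le K_\ell}d_{k,\ell}\,.
\]
The function $g_\ell$ is bounded and centered, and has range $m_\ell$. The large and small values of the layers will contribute through
\[
P_{k,\ell}=2^{-k}x_\ell^{p-2}\,\E\big(\xi_k^2\ind_{\{\xi_k>x_\ell\}}\big)
\qquad\text{and}\qquad
Q_{k,\ell}=2^{-k}x_\ell^{p-r}\,\E\big(\xi_k^r\ind_{\{\xi_k\le x_\ell\}}\big)\,.
\]
As $2<p<r$, summing geometric series gives, for $y>0$,
\[
\sum_{\ell:\,x_\ell<y}x_\ell^{p-2}\ll y^{p-2}
\qquad\text{and}\qquad
\sum_{\ell:\,x_\ell\ge y}x_\ell^{p-r}\ll y^{p-r}\,.
\]
Hence, uniformly in $k$,
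\begin{equation}\label{PQ}
\sum_{\ell\ge1}(P_{k,\ell}+Q_{k,\ell})\ll2^{-k}\E\xi_k^p=1\,.
\end{equation}

Now write $f-g_\ell=\sum_{k\le K_\ell}(d_k-d_{k,\ell})+\sum_{k>K_\ell}d_k$ and apply \eqref{L2} to each term. Since $\|d_k-d_{k,\ell}\|_2\le2^{-k}c_k\|\xi_k\ind_{\{\xi_k>x_\ell\}}\|_2$ and $2^\ell=x_\ell^p$, we get from \eqref{layers}
\begin{equation}\label{alpha}
\frac{\alpha_\ell}{x_\ell}\ll\sum_kc_kP_{k,\ell}^{1/2}+2^{\ell(1/2-1/p-\beta(\gamma-1/2))}\,.
\end{equation}
Next, apply Lemma \ref{rosenthal} to each $S^*_{m_\ell}(d_{k,\ell})$. Since $\|d_{k,\ell}\|_r\le2^{1-k}c_k\|\xi_k\ind_{\{\xi_k\le x_\ell\}}\|_r$ and $\|d_{k,\ell}\|_2\le\|d_k\|_2$, we get
\begin{equation}\label{rho}
\frac{\rho_\ell}{x_\ell}\ll\sum_kc_kQ_{k,\ell}^{1/r}+2^{\ell(1/r+\beta/2-1/p)}\sum_k2^{k/2}\|d_k\|_2\,.
\end{equation}
By \eqref{param} and \eqref{layers}, the last terms of \eqref{alpha} and \eqref{rho} are finite and decrease geometrically in $\ell$. For the first terms, Minkowski's inequality and \eqref{PQ} give
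\[
\Big(\sum_\ell\Big(\sum_kc_kP_{k,\ell}^{1/2}\Big)^2\Big)^{1/2}
+\Big(\sum_\ell\Big(\sum_kc_kQ_{k,\ell}^{1/r}\Big)^r\Big)^{1/r}
\ll\sum_kc_k<\infty\,.
\]
This proves \eqref{series}. \hfill$\square$

\subsection{Proof of Theorem \ref{main}}

We may assume that $\E f=0$. Take $r$, $m_\ell$ and $g_\ell$ from Proposition \ref{splitting}, and write $\sigma_\ell=\sigma(g_\ell)$. By \eqref{series}, $[f-g_\ell]\to0$. Hence \eqref{seminorm} shows that $\sigma=\sigma(f)$ exists, and that
\begin{equation}\label{variance}
|\sigma-\sigma_\ell|\le[f-g_\ell]\,.
\end{equation}

Choose $\ell_0$ such that $2^\ell\ge8m_\ell$ for all $\ell\ge\ell_0$. For such $\ell$, consider the intervals of integers
\[
I_\ell=(2^\ell,2^{\ell+1}]\qquad\text{and}\qquad J_\ell=(2^\ell+2m_\ell,\,2^{\ell+1}-2m_\ell]\,.
\]
The length of $J_\ell$ is a positive multiple of $4m_\ell$. The vector $V_\ell=(g_\ell\circ T^i)_{i\in J_\ell}$ depends only on $(\varepsilon_t)_{t\in I_\ell}$, so the $V_\ell$ are independent.

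Enlarge $\Omega$ by iid uniform variables $U_\ell$, independent of the innovations. By the transfer theorem \cite[Theorem 6.10]{Kall}, there is a standard Gaussian vector $(N_i)_{i\in J_\ell}$, a measurable function of $(V_\ell,U_\ell)$, such that $V_\ell$ and $(\sigma_\ell N_i)_{i\in J_\ell}$ are optimally coupled for $\W$. For the indices $i\ge1$ that belong to no $J_\ell$, take further independent standard Gaussian variables. The whole sequence $(N_i)_{i\ge1}$ is then iid.

For $i\in I_\ell$, write
\[
X_i-\sigma N_i=\big(g_\ell\circ T^i-\sigma_\ell N_i\big)+\big((f-g_\ell)\circ T^i-(\sigma-\sigma_\ell)N_i\big)\,.
\]
Let $\Delta_\ell$ and $\Delta'_\ell$ be the maxima over $t\in I_\ell$ of the absolute values of the sums, over $2^\ell<i\le t$, of the first and of the second term. On $J_\ell$, the first term is controlled by Proposition \ref{coupling}. The two ends of $I_\ell$ have length $2m_\ell$, so by Doob's inequality they contribute $\ll\|S^*_{m_\ell}(g_\ell)\|_r+\sqrt{m_\ell}\,\sigma_\ell$ in $\Lp^r$. The two bounds in \eqref{eqcoupling} thus give
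\[
\|\Delta_\ell\|_r\ll\rho_\ell\,.
\]
By the definition of $[\,\cdot\,]$, Doob's inequality and \eqref{variance},
\[
\|\Delta'_\ell\|_2\le2^{\ell/2}\big([f-g_\ell]+2|\sigma-\sigma_\ell|\big)\le3\alpha_\ell\,.
\]
By \eqref{series}, the series $\sum_\ell(2^{-\ell/p}\Delta_\ell)^r$ and $\sum_\ell(2^{-\ell/p}\Delta'_\ell)^2$ have finite expectations. Therefore $\Delta_\ell+\Delta'_\ell=o(2^{\ell/p})$ almost surely. For $n>2^{\ell_0}$, we conclude that
\[
\Big|\sum_{i=1}^n(X_i-\sigma N_i)\Big|
\le\Big|\sum_{i=1}^{2^{\ell_0}}(X_i-\sigma N_i)\Big|+\sum_{\ell_0\le\ell<\log_2n}(\Delta_\ell+\Delta'_\ell)
=o(n^{1/p})\quad\text{a.s.}
\]
\hfill$\square$

\subsection{Proof of Corollaries \ref{shifts} and \ref{iterates}}

We have $\theta_2\le\theta_p$ and $p/4-(1-1/p)=(p-2)^2/(4p)>0$. So both parts of \eqref{hyp} hold whenever $\theta_p(n)\ll n^{-\gamma}$ for some $\gamma>p/4$.

In the setting of Corollary \ref{shifts}, the conditional expectation of $X_0^{(n)}$ given $(\varepsilon_i)_{i\in\Z}$ is $\E(X_0\mid\varepsilon_i,\ |i|<n)$. Jensen's inequality gives $\theta_p(n)\le\tilde\delta_p(n)$, and Theorem \ref{main} applies.

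In the setting of Corollary \ref{iterates}, the conditional expectation of $X_n^*$ given $(W_0,(\varepsilon_i)_{i\ge1})$ has the form $\phi_n(\varepsilon_1,\ldots,\varepsilon_n)$. By Jensen's inequality and the stationarity of $(\varepsilon_j,W_{j-1})_{j\ge1}$,
\begin{equation}\label{window}
\|X_j-\phi_n(\varepsilon_{j-n+1},\ldots,\varepsilon_j)\|_p\le\delta'_p(n)\qquad\text{for all }j\ge n\,.
\end{equation}
On $\Omega$, put $\psi_n=\phi_n(\varepsilon_{-n+1},\ldots,\varepsilon_0)$. Using \eqref{window} twice with the same $j$, we get $\|\psi_n-\psi_{n'}\|_p\le\delta'_p(n)+\delta'_p(n')$. So $\psi_n$ converges in $\Lp^p$ to some $f$, and $\|f-\psi_n\|_p\le\delta'_p(n)$. For this function, $\theta_p(n)\le2\delta'_p(n)$. By Theorem \ref{main}, $(f\circ T^i)_{i\ge1}$ satisfies $\KMT$.

Finally, fix $t\ge1$. The vector $(X_{n+1},\ldots,X_{n+t})$ has the law of $(X_1,\ldots,X_t)$. By \eqref{window}, it lies within $\delta'_p(n)$ in $\Lp^p$, coordinate by coordinate, of a vector distributed as $(\psi_n\circ T^i)_{1\le i\le t}$. Letting $n\to\infty$ shows that $(X_i)_{i\ge1}$ and $(f\circ T^i)_{i\ge1}$ have the same law. Since $\KMT$ depends only on the law of the sequence, the proof is complete. \hfill$\square$

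\section{Appendix}

\subsection{Rosenthal's inequality for functions of finite range}

Let $\zeta_1,\zeta_2,\ldots$ be iid and centered, and let $R_n=\max_{t\le n}|\zeta_1+\cdots+\zeta_t|$. The inequalities of Doob and Rosenthal \cite{Ros} give, for $r>2$,
\begin{equation}\label{classical}
\|R_n\|_2\le2\sqrt n\,\|\zeta_1\|_2
\qquad\text{and}\qquad
\|R_n\|_r\le C'_r\big(\sqrt n\,\|\zeta_1\|_2+n^{1/r}\|\zeta_1\|_r\big)\,,
\end{equation}
where $C'_r$ depends only on $r$. We have used the following standard consequence.

\begin{Lemma}\label{rosenthal}
Let $g$ be centered with range $m$. For all $n\ge1$ and $r>2$,
\[
\|S_n^*(g)\|_2\le2\sqrt{nm}\,\|g\|_2
\qquad\text{and}\qquad
\|S_n^*(g)\|_r\le C'_r\big(\sqrt{nm}\,\|g\|_2+n^{1/r}m^{1-1/r}\|g\|_r\big)\,.
\]
\end{Lemma}

\noindent{\bf Proof.} Split $\{1,\ldots,n\}$ into residue classes modulo $m$, of sizes $n_1,\ldots,n_m$. Within each class, the variables $g\circ T^i$ are iid. Apply \eqref{classical} to each class and add the bounds, using $\sum_jn_j^{1/s}\le n^{1/s}m^{1-1/s}$ for $s=2$ and $s=r$. \hfill$\square$

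\end{document}
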